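\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MST}{Meeks--Scott Theorem}
\newtheorem*{CL}{Classification of Cubic Lattices}
\newtheorem*{MT}{Meeks' Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\tS}{\widetilde S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bO}{\mathbf O}

\begin{document}

\title[Symmetry orders of surfaces in the 3-torus]
{Symmetry orders of surfaces, unknotted surfaces and minimal surfaces in the 3-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

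\begin{abstract}
For every $g>1$ we list all orders of finite groups which act on a pair $(T^3,\Sigma_g)$ preserving both orientations, and we decide which of them occur for unknotted embeddings. For unknotted embeddings we also find the exact maximum order in every genus and every orientation class, including non-orientable surfaces. These maxima are attained by embedded minimal surfaces in flat 3-tori, except possibly for $\Sigma_g$ with $g=19n^3+1$ and $n$ prime to $210$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We write $T^3$ for the 3-torus, $\Sigma_g$ for the closed orientable surface of genus $g>1$, and $\Pi_g$ for the closed non-orientable surface of genus $g>2$. Group actions are smooth and faithful. A finite group \emph{acts on $(T^3,S)$} if it acts on $T^3$ and leaves the embedded surface $S$ invariant. This paper is about the following question:

Given the genus of $S$, which orders can such a group have, and how does the answer change when $S$ is required to be unknotted, or minimal?

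For the 3-sphere, the maximum order in the orientable category is known in each genus, also under the restriction to unknotted surfaces \cite{WWZZ}. The problem for $T^3$ was posed by Bai, Robins, Wang and Wang \cite{BRWW}, whose notation we extend.

\begin{definition}
A surface $\Sigma_g\subset T^3$ is \emph{unknotted} if it is a Heegaard surface. A surface $\Pi_g\subset T^3$ is \emph{unknotted} if its complement is an open handlebody.
\end{definition}

\begin{definition}
$E(S)$ is the largest order of a finite group acting on $(T^3,S)$, over all embeddings of $S$, and $U(S)$ is the largest order over all unknotted embeddings. A superscript $+$ restricts to groups preserving the orientation of $T^3$, and a subscript $+$ to groups preserving that of $S$.
\end{definition}

The main results of \cite{BRWW} are the bounds
\begin{equation}\label{eq:old}
\begin{gathered}
E^+_+(\Sigma_g)\le 12(g-1),\qquad E^+(\Sigma_g),\,E_+(\Sigma_g)\le 24(g-1),\\
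E(\Sigma_g)\le 48(g-1),\qquad E^+(\Pi_g)\le 12(g-2),\qquad E(\Pi_g)\le 24(g-2),
\end{gathered}
\end{equation}
with examples attaining them along a few quadratic and cubic sequences of genera. The unknotted orientable examples have $g-1=2n^3,4n^3,8n^3$ and are minimal surfaces. Wang and Zimmermann \cite{WZ} then classified the actions of order exactly $12(g-1)$ which preserve both orientations.

Our first theorem treats all orders in all genera. Throughout, $n$ denotes a positive integer.

\begin{theorem}\label{thm:orders}
Let $g>1$ and $N\ge1$.

(1) A group of order $N$ acts on $(T^3,\Sigma_g)$ for some embedding, preserving both orientations, if and only if
\[g-1=dm,\qquad N=em\]
for positive integers $e,d,m$ in one of the following rows.
\[
\begin{array}{c|c|c|c}
 & e & d & m\\ \hline
\mathrm{U1} & 1,2,3,4,6,8 & \ge2 & \text{any}\\
\mathrm{U2} & 12 & \ge3 & \text{any}\\
\mathrm{U3} & 12,24 & 2 & n^3,\ 2n^3,\ 4n^3\\
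\mathrm{U4} & 24 & 3,\text{ or odd and }\ge9 & n^3,\ 2n^3,\ 4n^3\\
\mathrm{U5} & 24 & 5 & n^3,\ 4n^3,\ 16n^3\\ \hline
\mathrm{K1} & 1,2,4 & 1 & \text{any}\\
\mathrm{K2} & 3,6 & 1 & x^2+xy+y^2\ \ (x,y\in\Z)\\
\mathrm{K3} & 8 & 1 & n^2,\ 2n^2\\
\mathrm{K4} & 12 & 1,2 & n^2,\ 3n^2
\end{array}
\]

(2) The embedding can be chosen unknotted if and only if $e,d,m$ can be chosen in one of the rows $\mathrm{U1}$--$\mathrm{U5}$.
\end{theorem}

For unknotted surfaces, the second theorem replaces each of the six bounds \eqref{eq:old} by an exact value. It covers every genus that occurs: $\Sigma_2$ has no unknotted embedding, and $\Pi_g$ does not embed in $T^3$ for odd $g$.

\begin{theorem}\label{thm:max}
(1) Let $g\ge3$ be odd and $k=g-1$. Then
\[
U^+_+(\Sigma_g)=
\begin{cases}
12k, & k=2n^3,\ 4n^3,\ 8n^3,\\
8k, & k=6n^3,\ 12n^3,\ 24n^3,\\
24k/5, & k=20n^3,\ 40n^3,\ 80n^3,\\
4k, & \text{otherwise.}
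\end{cases}
\]
The numbers $U^+(\Sigma_g)$, $U_+(\Sigma_g)$ and $\frac12U(\Sigma_g)$ all equal $24k$ in the first case and $8k$ in the other three.

(2) Let $g\ge4$ be even, $k=g-1$, and let $p$ be the least prime factor of $k$. Then $U^+_+(\Sigma_g)$, $U^+(\Sigma_g)$, $U_+(\Sigma_g)$ and $\frac12U(\Sigma_g)$ all equal
\[
\begin{cases}
24k/q, & k=qn^3\text{ with $q$ prime, } q\ne7,\ q<2p,\\
12k/p, & \text{otherwise.}
\end{cases}
\]

(3) Let $g\ge4$ be even and $k=g-2$. Then $U^+(\Pi_g)=\frac12U(\Pi_g)$ equals $12k$ if $k=2n^3$ or $8n^3$ with $n$ odd, and $4k$ otherwise.
\end{theorem}

Non-flat closed embedded minimal surfaces in a flat 3-torus are unknotted \cite{Me}, so Theorem \ref{thm:max} bounds their symmetry groups. Outside one sparse sequence of genera, we show that these bounds are sharp.

\begin{theorem}\label{thm:min}
Every pair $(g,N)$ in Theorem \ref{thm:orders} (2) is realized by an embedded minimal surface in a flat 3-torus and a group of isometries, except possibly when $(e,d)=(24,19)$. So is every maximum in Theorem \ref{thm:max}, except possibly for $\Sigma_g$ with $g=19n^3+1$ and $\gcd(n,210)=1$.
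\end{theorem}

The restrictions on the orders are proved in \S2. As in \cite{WZ}, we first divide by the translations in the group. We then use parity arguments along rotation axes. The unknotted examples are built in \S3 and the knotted ones in \S4, and \S5 assembles the proofs.

The minimal surfaces in \S3 come from the conjugate Plateau method of Smyth \cite{Sm} and Karcher \cite{Ka}. For quadrilaterals in a tetrahedron, the case of \cite{Sm}, there is no period problem. Here the number of periods is unbounded, and we close all of them by minimizing the Plateau area over the edge lengths of the contour. Surfaces with inserted handles were studied numerically by Karcher and Polthier \cite{KP}. Other constructions in higher genus are due to Traizet \cite{Tr} and, over triangular prisms, to Fujimori and Weber \cite{FW}, and we do not claim that all our surfaces are new. In $S^3$, a different optimization produces reflection symmetric minimal surfaces of prescribed topology \cite{KKMS}.

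Since $E^+_+(\Sigma_g)\ge4(g-1)$ for all $g$ \cite{BRWW}, the following special case shows how strong the restriction to unknotted surfaces can be.

\begin{corollary}
Let $g-1$ be an odd prime other than $19$. The largest order of the symmetry group of an embedded minimal $\Sigma_g$ in a flat 3-torus is $48$ if $g\ne8$, and $24$ if $g=8$.
\end{corollary}

We have not settled the exceptional genera in Theorem \ref{thm:min}. By Remark \ref{rem:20} they all depend on one question.

\begin{question}\label{q:20}
Does some flat 3-torus contain an embedded minimal $\Sigma_{20}$ invariant under a group of $24$ isometries preserving both orientations?
\end{question}

\section{Restrictions on the orders of extendable groups}

Let $\bT\subset\bO$ be the rotation groups of the regular tetrahedron and the cube, in standard position in Euclidean space $E^3$. Put $T_1=\Z^3$ and
\[T_2=\{(x,y,z)\in\Z^3\mid x+y+z\text{ even}\},\qquad T_4=2\Z^3+\Z(1,1,1).\]
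Besides the Riemann--Hurwitz formula we use two known results, see \cite{MS} and \cite[\S3]{WZ}.

\begin{MST}
Every smooth action of a finite group on $T^3$ preserves a flat metric.
\end{MST}

\begin{CL}
A $\bT$-invariant lattice is a multiple of $T_1$, $T_2$ or $T_4$. The invariant sublattices are:
\[
\begin{array}{lll}
\text{in }T_1: & nT_1,\ nT_2,\ nT_4, & \text{of index } n^3,\ 2n^3,\ 4n^3;\\
\text{in }T_2: & nT_2,\ 2nT_1,\ 2nT_4, & \text{of index } n^3,\ 4n^3,\ 16n^3;\\
\text{in }T_4: & nT_4,\ 2nT_1,\ 2nT_2, & \text{of index } n^3,\ 2n^3,\ 4n^3.
\end{array}
\]
\end{CL}

All these indices lie in $\mathcal C=\{n^3,2n^3,4n^3\mid n\ge1\}$, a set closed under doubling. We also recall that a closed surface $S$ embedded in a 3-torus has even Euler characteristic. Indeed, if $x\in H^1(T^3;\Z_2)$ is dual to $S$, then $\chi(S)\equiv w_1^2[S]=x^3[T^3]=0$.

Let $G$ act on $(T^3,S)$ with $\chi(S)<0$. We may assume that $T^3=E^3/T$ and $G=\G/T$ for a space group $\G$ with normal lattice $T$. Let $\tS\subset E^3$ be the preimage of $S$. The fixed set of an isometry is flat, so a group of isometries of $T^3$ preserving $S$ always acts faithfully on $S$.

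Suppose $S=\Sigma_g$. Let $G^o=\G^o/T$ be the subgroup preserving both orientations, and let $L$ be the group of translations in $\G^o$. Since $L/T$ acts freely, $F=\tS/L$ is a connected oriented surface in $E^3/L$. The group $P=\G^o/L$ acts on this pair. Put
\[e=|P|,\qquad d=\operatorname{genus}(F)-1,\qquad m=[L:T].\]
Then
\begin{equation}\label{eq:edm}
g-1=dm,\qquad |G^o|=em .
\end{equation}
Through linear parts, $P$ is a cyclic group $C_j$ or a dihedral group $D_j$ with $j\in\{1,2,3,4,6\}$, or $\bT$, or $\bO$. In the last two cases $m\in\mathcal C$.

\begin{lemma}\label{lem:conn}
If $S$ is unknotted, then $\tS$ is connected. If $S=\Sigma_g$ and $\tS$ is connected, then $F$ separates $E^3/L$, the map $H_1(F)\to L$ is onto, and $d\ge2$.
\end{lemma}

\begin{proof}
If $S$ is unknotted, $T^3$ arises from a neighbourhood of $S$ by adding 2- and 3-handles. So $\pi_1(S)\to T$ is onto and $\tS$ is connected.

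A connected $\tS$ divides $E^3$ into two sides, and $L$ preserves each of them. Hence $F$ separates, and connectedness also gives the surjectivity. Thus $H^1(E^3/L;\mathbb Q)$ injects into $H^1(F;\mathbb Q)$. Its image is isotropic for the cup product because $F$ bounds, so $F$ has genus at least $3$.
\end{proof}

\begin{lemma}\label{lem:small}
(1) If $d=1$, then $(e,d,m)$ is in one of the rows $\mathrm{K1}$--$\mathrm{K4}$.

(2) If $d=2$ and $P=D_6$, then $(e,d,m)$ is in row $\mathrm{K4}$ and $\tS$ is disconnected.
\end{lemma}

\begin{proof}
A cyclic branched covering of a closed orientable surface cannot have exactly one branch point. If $d=1$ and $P\supseteq\bT$, let $F/\bT$ have genus $h$, with $a$ branch points of index $2$ and $b$ of index $3$. Then $1=12(h-1)+3a+4b$, so $b=1$. This is impossible for the cyclic covering $F/D_2\to F/\bT$. Hence $P$ is cyclic or dihedral in both parts. If $e$ divides $4$ in (1), we are in row K1.

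In all other cases $P$ contains a rotation $\rho$ of order $j>2d$. If $F/\langle\rho\rangle$ had genus at least $2$, or genus $1$ and hence at least two branch points, the Riemann--Hurwitz formula would give $2d\ge j$. So this quotient is a sphere, and $1+\rho+\dots+\rho^{j-1}$ vanishes on $H_1(F;\mathbb Q)$. The image of $H_1(F)$ in $L$ therefore lies in the rank two lattice $L'\subset L$ orthogonal to the axis of $\rho$. In particular $\tS$ is disconnected.

Since $S$ is connected, $L'+T=L$, and so $m=[L':L'\cap T]$. Using $\rho$, identify $L'$ with $\Z[i]$ if $j=4$, and with $\Z[e^{2\pi i/3}]$ if $j=3,6$. Then $L'\cap T$ is an ideal of norm $m$. This gives K2 for $e=3,6$. If $P=D_4$ or $D_6$, the ideal is invariant under complex conjugation. It is then generated by $n$ or $n(1+i)$, respectively by $n$ or $n\sqrt{-3}$. This gives K3 and K4.
\end{proof}

By these two lemmas, when $\tS$ is connected,
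\begin{equation}\label{eq:large}
e>4d\quad\Longrightarrow\quad (P=\bT,\ d=2)\ \text{ or }\ (P=\bO,\ 2\le d\le5).
\end{equation}
For $P=\bO$, let $F/\bO$ have genus $h$, with $a,b,c$ branch points of index $2,3,4$. Then
\begin{equation}\label{eq:RH}
d=24(h-1)+6a+8b+9c.
\end{equation}

To study this case we use two tetrahedra $\Delta_1,\Delta_2$. The vertices of $\Delta_i$ are
\[v_0=(0,0,0),\quad v_1=(i,0,0),\quad v_2=(1,1,0),\quad v_3=(1,1,1).\]
Faces $0,1,2$ lie in the planes $y=z$, $z=0$, $x=y$, and face $3$ is $v_1v_2v_3$. The dihedral angles are $\pi/\mu$, with $\mu$ as follows.
\[
\begin{array}{c|cccccc}
\text{edge} & v_0v_1 & v_0v_3 & v_1v_3 & v_0v_2 & v_1v_2 & v_2v_3\\
\text{faces} & 0,1 & 0,2 & 0,3 & 1,2 & 1,3 & 2,3\\ \hline
\Delta_1 & 4&3&2&2&2&4\\
\Delta_2 & 4&3&3&2&2&2
\end{array}
\]
Let $W_i$ be generated by the reflections in the faces of $\Delta_i$. Its orientation preserving subgroup is $W_i^+=2T_i\rtimes\bO$, and the edges of $\Delta_i$ map bijectively onto the singular set of $E^3/W_i^+$. The half-turn
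\[\sigma(x,y,z)=(1-z,1-y,1-x)\]
preserves $\Delta_1$ and exchanges $v_0$ with $v_3$ and $v_1$ with $v_2$. Its axis joins the midpoint $M$ of $v_0v_3$ to the midpoint $M'$ of $v_1v_2$. The groups $W_1^+$, $W_2^+$ and $\langle W_1^+,\sigma\rangle=T_4\rtimes\bO$ are $P432$, $F432$ and $I432$. They are the only space groups with point group $\bO$ that contain a rotation of order $4$, see \cite{Ha}.

\begin{lemma}\label{lem:57}
Let $P=\bO$. Then $d\ne7$, and if $d=5$, then $L$ is similar to $T_2$.
\end{lemma}

\begin{proof}
By \eqref{eq:RH}, $(a,b,c)=(2,1,1)$ if $d=5$, and $(a,b,c)=(1,2,1)$ if $d=7$. As $c>0$, we may assume that $\G^o$ is one of the three groups above.

The homology class of $F$ is fixed by $\bO$, so it is zero. Thus $F$ separates, and $E^3\setminus\tS$ has a $\G^o$-invariant colouring by two colours which change across $\tS$. The stabilizer in $\G^o$ of a point of $\tS$ consists of rotations about the normal line. So $\tS$ is transverse to all rotation axes of $\G^o$ and misses the points where two of them meet. A closed polygon made of segments of axes therefore meets $\tS$ an even number of times.

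If $\G^o=W_1^+$, the polygon $v_0v_2v_1v_3$ meets $\tS$ in $a+b=3$ points, a contradiction. If $\G^o=W_2^+$ and $d=7$, the triangle $v_0v_1v_3$ meets $\tS$ in $b+c=3$ points, again a contradiction.

Let $\G^o=\langle W_1^+,\sigma\rangle$. The branch points coming from edges of $\Delta_1$ correspond bijectively to the points of $\tS$ on $v_0v_1$ (index $4$), on $v_0M$ (index $3$), and on $v_0v_2\cup v_2M'$ (index $2$). The other branch points have index $2$. They are exactly the branch points of the double covering $\tS/W_1^+\to\tS/\G^o$, so their number $a'$ is even.

Since $c=1$, the points $v_0$ and $v_1$ have different colours. So do $v_0$ and $v_2=\sigma(v_1)$, and hence $\tS$ meets $v_0v_2$. Therefore $a'\le a-1\le1$, so $a'=0$ and $\tS$ misses $MM'$. Now the polygon $v_0v_2M'M$ meets $\tS$ in $a+b=3$ points, a contradiction.
\end{proof}

\begin{lemma}\label{lem:odd}
Suppose $\Sigma_g$ is unknotted, $d$ is odd, and $G$ preserves the orientation of $T^3$ or that of $\Sigma_g$. Then $G=G^o$ or $|G|\le12m$.
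\end{lemma}

\begin{proof}
The elements of $G\setminus G^o$ are those which exchange the two sides. None is a translation, since the quotient of $F$ by it would be a surface of odd Euler characteristic $-d$ in a 3-torus. So $Q=\G/L$ is a subgroup of $O(3)$, and $|G|=m|Q|$.

Suppose $-I\in Q$. It reverses the orientation of $E^3/L$, so it preserves that of $F$ and exchanges the sides. Its eight fixed points then lie on $F$, and $-2d=2\chi(F/\langle-I\rangle)-8$. The quotient is orientable, so $d$ is even, a contradiction.

Hence $A\mapsto(\det A)A$ embeds $Q$ in $SO(3)$, and the image preserves $L$. Suppose $|Q|>12$. Then the image is $\bO$, the commutator subgroup of $Q$ is $\bT$, and $D_2\subset\bT$ is normal in $Q$. As $D_2$ preserves both orientations, it fixes no point of $F$. Its fixed set in $E^3/L$ is empty or a translate of the fixed set of its linear action. For $L=T_1,T_2,T_4$ the latter is $\frac12T_1/T_1$, $\frac12T_4/T_2$, $T_1/T_4$, with $8,4,4$ points.

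If an element of $Q$ exchanged the sides, a closed side $V$ would contain half of the fixed points, an even number. But $D_2$ is a 2-group, so this number is congruent to $\chi(V)=-d$ modulo $2$. Therefore $G=G^o$.
\end{proof}

\begin{lemma}\label{lem:nonor}
Let $\Pi_g$ be unknotted and $k=g-2$. If $G$ preserves the orientation of $T^3$ and $|G|>4k$, then $k=2n^3$ or $8n^3$ with $n$ odd.
\end{lemma}

\begin{proof}
The surface $\tS$ is connected, and some element of $T$ exchanges its sides because $\Pi_g$ is one-sided. Let $\G_0\subset\G$ preserve the sides, and put $T_0=T\cap\G_0$. Then $G\cong\G_0/T_0$ acts on $\tS/T_0\cong\Sigma_{k+1}$ in $E^3/T_0$, preserving both orientations. Define $L,F,P,e,d,m$ for this action, so that $k=dm$ and $|G|=em$.

The translation lattice $\widehat L$ of $\G$ satisfies $[\widehat L:L]=2$ and $[\widehat L:T]=m$. Since $\chi(\tS/\widehat L)=-d$, the number $d$ is even. By \eqref{eq:large}, $P\supseteq\bT$, and either $d=2$, or $d=4$ and $P=\bO$. By the classification of cubic lattices we may take $(\widehat L,L)=(T_1,T_2)$ or $(T_4,2T_1)$. As $T\not\subset L$, we get $m=n^3$ or $4n^3$ with $n$ odd. It remains to exclude $d=4$.

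In that case \eqref{eq:RH} gives $b=2$. The $16$ points of $F$ with stabilizer of order $3$ are shared equally by four conjugate subgroups. So the element $\rho\in P$ whose linear part cyclically permutes the coordinates fixes exactly $4$ points of $F$. It cyclically permutes a basis of $L$ with sum $2\tau$, where $\tau=(1,1,1)$. Its fixed set in $E^3/L$ is therefore a single circle, covered once by a segment from a point $x$ to $x+2\tau$. Now $\tau\in\widehat L\setminus L$ turns this circle halfway round and exchanges the sides. So the circle crosses $F$ twice an odd number of times, a contradiction.
\end{proof}

\section{Unknotted examples and minimal surfaces}

All but one of the unknotted families below are minimal, so that the following result of \cite{Me} applies.

\begin{MT}
An embedded minimal $\Sigma_g$, $g>1$, in a flat 3-torus is unknotted.
\end{MT}

The same follows for $\Pi_g$. In the double cover of $T^3$ dual to $\Pi_g$, its preimage is a Heegaard surface whose two handlebodies are exchanged by the deck transformation.

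For a closed rectifiable curve $\gamma$, let $\A(\gamma)$ be the infimum of the areas of discs spanning it. The straight line homotopy between two parametrized curves gives
\begin{equation}\label{eq:area}
|\A(\gamma)-\A(\gamma')|\le\int|\gamma-\gamma'|\,(|d\gamma|+|d\gamma'|).
\end{equation}
Let $D$ be the open unit disc, with polar coordinates $(\rho,\theta)$. We use three classical facts; see \cite[Chapter 4]{DHS} and \cite{Ni}, and \cite{Ka} for (c).

(a) (Douglas, Rad\'o, Tsuji, Schwarz.) For an oriented Jordan polygon $\gamma$ there is a continuous $Y:\overline D\to E^3$ of area $\A(\gamma)$, harmonic and weakly conformal in $D$, which maps $\partial D$ homeomorphically onto $\gamma$ respecting orientations. The conjugate surface $X$, defined by requiring $X+iY$ to be holomorphic, extends continuously to $\overline D$. Both extend analytically across open arcs which $Y$ maps into a line.

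(b) (Rad\'o.) If $Y$ followed by an orthogonal projection maps $\partial D$ weakly monotonically onto the boundary of a convex plane domain, then $Y|_D$ is an embedding onto a graph over that domain. Also, a skew quadrilateral bounds only one minimal disc.

(c) (Krust.) If $Y|_D$ is a graph over a convex domain, then $X|_D$ is a graph, and in particular an embedding.

Let $\Delta$ be a tetrahedron or a right triangular prism. Number its faces $0,\dots,r$, with $r=3$ or $4$, so that faces $1,\dots,r$ meet face $0$ in this cyclic order. Assume that adjacent faces $i,j$ meet at the angle $\pi/\mu_{ij}$ for an integer $\mu_{ij}\ge2$.

\begin{definition}
A cyclic word $w_1\cdots w_s$ in the letters $0,\dots,r$ is \emph{admissible} if every letter occurs, neighbouring letters differ, and erasing the zeros leaves $1\cdots1\,2\cdots2\,\cdots\,r\cdots r$.
\end{definition}

\begin{theorem}\label{thm:disc}
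Let $w$ be admissible. After a change of height if $\Delta$ is a prism, there is a connected, properly embedded minimal surface $\tS\subset E^3$ with these properties. It meets $\Delta$ in a disc whose boundary misses the vertices and consists of $s$ arcs on the faces $w_1,\dots,w_s$, in this order. The group $W$ generated by the reflections in the faces of $\Delta$ preserves $\tS$ and each of its sides.
\end{theorem}

\begin{proof}
Let $\nu_j$ be the outward unit normal and $\alpha_j$ the area of face $j$. Then $\sum\alpha_j\nu_j=0$, and $\langle\nu_i,\nu_j\rangle\le0$ for $i\ne j$.

\emph{Step 1: the contour.} Consider the compact set
\[K=\Big\{\ell\in[0,\infty)^s\ \Big|\ \sum_{i:\,w_i=j}\ell_i=\alpha_j\text{ for }j=0,\dots,r\Big\}.\]
For $\ell\in K$, let $\gamma_\ell$ be the closed polygon with successive edge vectors $\ell_i\nu_{w_i}$. Project it along $\nu_0$. For $j\ge1$, the image of $\nu_j$ is an outward normal of the $j$th edge of face $0$. By admissibility, $\gamma_\ell$ therefore projects weakly monotonically onto the boundary of a convex $r$-gon. The edges which collapse all point in the direction $\nu_0$, so $\gamma_\ell$ is a Jordan curve.

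By \eqref{eq:area}, $\A(\gamma_\ell)$ is continuous on $K$. Fix a minimum point $\ell$, and take $X,Y$ from (a) for $\gamma=\gamma_\ell$. By (b) and (c), $X|_D$ is an embedding.

Let $I_i\subset\partial D$ be the closed arc corresponding to the $i$th edge; it is a point if $\ell_i=0$. In the interior of $I_i$, the vector $X_\rho=Y_\theta$ is a multiple of $\nu_{w_i}$. By conformality $X_\theta$ is orthogonal to $\nu_{w_i}$. So $\langle X,\nu_{w_i}\rangle$ has a constant value $h_i$ on $I_i$.

\emph{Step 2: if $w_i=w_{i'}$ and $\ell_{i'}>0$, then $h_i\ge h_{i'}$.} Assume $i\ne i'$ and put $\nu=\nu_{w_i}$. For small $t>0$, define $\ell^t\in K$ by adding $t$ to $\ell_i$ and subtracting $t$ from $\ell_{i'}$.

Pick $z\in I_i$ and $z'$ in the interior of $I_{i'}$. Take disjoint arcs $J,J'\subset\partial D$ centred at $z,z'$ whose images under $Y$ have length less than $\epsilon$. Let $\phi$ be a smooth function on $\overline D$ which increases from $0$ to $1$ along $J$, decreases from $1$ to $0$ along $J'$, and is locally constant on the rest of $\partial D$. Put $Y^t=Y+t\phi\nu$.

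The polygon $\gamma_{\ell^t}$ arises from $\gamma$ by inserting the segment $t\nu$ at $Y(z)$, translating the part from $Y(z)$ to $Y(z')$ by $t\nu$, and cancelling the overlap at $Y(z')$. For small $t$ it therefore has a parametrization which equals $Y^t$ outside $J\cup J'$ and stays within $2t$ of $Y$. By \eqref{eq:area}, with an absolute constant $C$,
\[\A(\gamma)\le\A(\gamma_{\ell^t})\le\frac12\int_D|\nabla Y^t|^2+Ct(\epsilon+t).\]
We have $\frac12\int_D|\nabla Y|^2=\A(\gamma)$. Subtract this, divide by $t$ and let $t\to0$ to get
\[-C\epsilon\le\int_D\nabla\phi\cdot\nabla\langle Y,\nu\rangle=\int_{\partial D}\langle X,\nu\rangle\,d\phi .\]
The equality is Green's formula on smaller discs, with $\rho Y_\rho=-X_\theta$ and an integration by parts. As $\epsilon\to0$, the right side tends to $h_i-h_{i'}$. This proves the claim.

Consequently all arcs $I_i$ with $w_i=j$ and $\ell_i>0$ have the same value $h_i=c_j$. Let $B_j$ be their union. If $w_i=j$ and $\ell_i=0$, then $h_i\ge c_j$.

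\emph{Step 3: $\langle X,\nu_j\rangle<c_j$ on $\overline D\setminus B_j$.} The functions $u=\langle X,\nu_j\rangle$ and $v=\langle Y,\nu_j\rangle$ are conjugate harmonic and not constant. Let $z\in\partial D\setminus B_j$. Near $z$ the boundary values of $v$ are non-increasing, because $\langle\nu_i,\nu_j\rangle\le0$ for $i\ne j$. So $\rho u_\rho=v_\theta$ is the Poisson integral of a finite measure which is non-positive near $z$. Hence $u_\rho(\rho z)\le C_1(1-\rho)$ for $\rho$ near $1$, and
\[u(z)-u(\rho z)\le C_1(1-\rho)^2.\]
If $z$ were a maximum point of $u$, Harnack's inequality would give $u(z)-u(\rho z)\ge C_2(1-\rho)$ with $C_2>0$. So $u$ attains its maximum only on $B_j$, where it equals $c_j$.

Together with Step 2 this gives
\begin{equation}\label{eq:deg}
\ell_i=0\quad\Longrightarrow\quad I_i\subset B_{w_i}.
\end{equation}

\emph{Step 4: all $\ell_i$ are positive.} Otherwise, with cyclic indices, there is a non-empty run $\ell_{a+1}=\dots=\ell_{b-1}=0$ with $\ell_a,\ell_b>0$. By \eqref{eq:deg}, each letter in the run is $w_a$ or $w_b$. Neighbouring letters differ, so $w_{a+1}=w_b\ne w_a=w_{b-1}$.

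Transfer half of $\ell_a$ to $\ell_{b-1}$. The polygon is unchanged, so we get another minimum point with the same $X$, $Y$ and $B_j$. The point $I_{a+1}$ now lies in the interior of the old arc $I_a$, and so outside $B_{w_{a+1}}$. This contradicts \eqref{eq:deg} for the new minimum point.

\emph{Step 5: reflection.} By Step 3, $X(D)$ lies in the interior of the polyhedron $\{x\mid\langle x,\nu_j\rangle\le c_j\text{ for all }j\}$. Up to scaling, translation and the height of the prism, this polyhedron is $\Delta$, and we rename it so. The preimage of face $j$ is exactly $B_j$.

Let $R_j$ be the reflection in face $j$. Glue $W\times\overline D$ by $(\omega,z)\sim(\omega R_j,z)$ for $z\in B_j$. Around a corner between the letters $i$ and $j$ there are $2\mu_{ij}$ discs, which fit together conformally as sectors of angle $\pi/\mu_{ij}$. The result is a Riemann surface $\mathcal R$, connected because every letter occurs. The map $\widehat X(\omega,z)=\omega X(z)$ is proper. It is harmonic and weakly conformal across the open arcs by reflection, and at the corners by removal of singularities.

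A point of $\mathcal R$ and its image have the same stabilizer in $W$. So the preimage of a mirror of $W$ is the fixed set of an anticonformal involution, which is a smooth curve. The zero set of a non-constant harmonic function is not a smooth curve at a critical point. Hence $\widehat X$ has no branch points over the mirrors, and by symmetry it is orthogonal to each mirror wherever it meets it. Away from the mirrors it is an injective immersion, by Step 1.

Suppose two points of $\mathcal R$ had the same image. The two local sheets do not coincide on an open set, so, being minimal, they cross transversally along some arc. A subarc lies in a single mirror. Both sheets are orthogonal to this mirror, so they are tangent along the subarc, a contradiction. Thus $\tS=\widehat X(\mathcal R)$ is embedded. Each $R_j$ fixes a normal vector of $\tS$, and so preserves the sides.
\end{proof}

Let $L$ be the translation lattice of $W$, and let $e$ be its index in the orientation preserving subgroup $W^+$. The surface $\tS/L$ is tiled by $2e$ copies of the disc. Counting cells shows that its genus is $d+1$, where
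\begin{equation}\label{eq:genus}
d=-e+\frac e2\sum_{i=1}^s\Big(1-\frac1{\mu_{w_iw_{i+1}}}\Big).
\end{equation}

In each example we pass to subgroups in the same way. Suppose a space group with lattice $L$ preserves a connected surface $\tS$ and both orientations, and $\tS/L$ has genus $d+1$. Choose a subgroup $P'$ of its point group and a $P'$-invariant sublattice $T\subset L$ of index $m$. The preimage of $P'$, taken modulo $T$, has order $|P'|m$ and acts on $(E^3/T,\tS/T)$, where $\tS/T$ has genus $dm+1$.

\begin{example}\label{ex:prism}
Let $\Delta$ be a prism with top face $1$ and bottom face $3$. Take $w=1\,u\,3\,v$, where $u=2020\cdots$ has $i+1$ letters, $v=4040\cdots$ has $j+1$ letters, and $i+j\ge1$. Formula \eqref{eq:genus} gives:
\[
\begin{array}{c|ccc}
(\mu_{02},\mu_{04}) & (2,4) & (2,3) & (2,6)\\ \hline
W^+/L & D_4 & D_6 & D_6\\
d & 2i+3j & 3i+4j & 3i+5j
\end{array}
\]
So every $d\ge2$ occurs with $D_4$, and every $d\ge3$ with $D_6$. Multiplying the vertical period by $m$ gives a $W$-invariant sublattice of any index $m$. This realizes rows U1 and U2, except for $d=2$ with $e=3,6$.
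\end{example}

\begin{example}\label{ex:cubic}
For $\Delta_1$ and $\Delta_2$ we have $e=24$, and a corner with $\mu=2,3,4$ contributes $6,8,9$ to $d+24$. In $\Delta_1$ we find:
\[
\begin{array}{c|cccccc}
w & 12303 & 12030 & 12023 & 10123 & 10230 & 1012023\\ \hline
d & 9&11&13&15&17&31
\end{array}
\]
Replacing a letter $3$ by $303$ keeps the word admissible and adds $12$ to $d$. So every odd $d\ge9$ other than $19$ occurs with lattice $2T_1$. In $\Delta_2$, the word $1230$ gives $d=5$ with lattice $2T_2$.

In $\Delta_1$, the word $1230$ gives $d=6$. The half-turn $\sigma$ exchanges faces $1,3$ and faces $0,2$. So an isometry with the same linear part $\sigma_0$ shifts the oriented quadrilateral $\gamma$ by two edges. By the uniqueness in (b), $Y\circ\psi-\sigma_0Y$ is constant for a conformal automorphism $\psi$ of $D$, and hence so is $X\circ\psi-\sigma_0X$. The resulting symmetry of $X$ permutes the faces of $\Delta_1$, so it is $\sigma$, and it preserves both orientations. Dividing by the larger lattice $T_4$ gives $d=3$.

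The last two surfaces are Schoen's F-RD and I-WP surfaces, see \cite{Ka}. With the cubic sublattices we obtain rows U4 and U5, except for $d=19$.
\end{example}

\begin{example}\label{ex:19}
For $d=19$ we give a surface that is not claimed to be minimal. Start with the $\sigma$-invariant curve in which I-WP meets $\partial\Delta_1$. Join it to an interior point of $v_0M$ by an arc $\beta$ in face $0$, otherwise disjoint from the curve and the edges. Then $\sigma(\beta)$ lies in face $2$ and misses $\beta$. Push the curve symmetrically along both arcs, slightly past the edge $v_0v_3$.

The new curve is simple and $\sigma$-invariant, and has four more corners with $\mu=3$. Cone it from the midpoint of $MM'$, and smooth the cone equivariantly to a disc orthogonal to the faces. The $W_1$-orbit of the disc is a connected surface $\tS$. Its sides are preserved by $W_1$, and by $\sigma$, which fixes $M\notin\tS$. The count \eqref{eq:genus} gives $d=6+32$ for the lattice $2T_1$, and so $d=19$ for $T_4$.

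Let $V$ be a closed side of $\tS$. It meets each chamber in a ball with a free face on $\tS$, so it collapses into the faces of the chambers. The curve cuts every face into discs, each with a free edge on $\tS$, so $V$ collapses further to a graph. The lattice $T_4$ permutes these cells freely. Hence $V/T$ collapses to a graph, and is a handlebody, for every lattice $T\subset T_4$. This completes row U4.
\end{example}

In Examples \ref{ex:prism}--\ref{ex:19} the reflections also preserve the surface and the sublattices. Adding them doubles the order of the actions with $P'=D_6$ or $\bO$.

\begin{example}\label{ex:PD}
We recall Schwarz's minimal surfaces $S_P$ and $S_D$ as in \cite[\S5]{BRWW}. The surface $S_P$ is invariant under $Im\bar3m$, with lattice $\frac12T_4$. The subgroup preserving its sides is $Pm\bar3m$, with lattice $T_1$, and $S_P/T_1\cong\Sigma_3$. Taking $P'=\bT,\bO$ gives row U3. Taking $P'=C_3,D_3$ about the axis $(1,1,1)$ and $T=\{(x,y,z)\in T_1\mid x+y+z\in m\Z\}$ completes row U1.

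Now let $T=\Z\times\Z\times m\Z$. The elements of $Im\bar3m$ which take vertical lines to vertical lines form a group of order $32m$ modulo $T$. It acts on $S_P/T\cong\Sigma_{2m+1}$, and contains a reflection preserving the sides and a translation exchanging them. So each orientation is preserved by a subgroup of order $16m$.

The surface $S_D$ is invariant under $Pn\bar3m$, with lattice $T_1$. The translations preserving its sides form $T_2$, and $S_D/T_2\cong\Sigma_3$. As $T\not\subset T_2$, the surface $S_D/T$ is one-sided, and $S_D/T\cong\Pi_{2m+2}$. The elements taking vertical lines to vertical lines give a group of order $16m$, half of which preserves the orientation of $T^3$.
\end{example}

\section{Knotted examples}

The remaining rows come from stacks of plane graphs, as in the examples of orders $4(g-1)$, $12n^2$ and $36n^2$ in \cite{BRWW}.

\begin{example}\label{ex:knotted}
Take the 1-skeleton of the square, hexagonal or triangular tiling of the $xy$-plane, with translation lattice $L'$. Let $\Gamma$ be the union of its translates by $\Z t_z$, where $t_z=(0,0,1)$. It is invariant under $L\rtimes P$, where $L=L'\oplus\Z t_z$ and $P=D_4,D_6,D_6$ respectively. We have $\chi(\Gamma/L)=-d$ with $d=1,1,2$.

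Let $T'\subset L'$ be a sublattice of index $m$ invariant under $P'\subset P$, and put $T=T'\oplus\Z t_z$. The graph $\Gamma/T$ is connected. The boundary of an invariant regular neighbourhood has genus $dm+1$, and a group of order $|P'|m$ acts preserving both orientations. We choose as follows, identifying $L'$ with $\Z[i]$ or $\Z[e^{2\pi i/3}]$.

K1: the square tiling, $P'\subset D_2$ about the coordinate axes, and $T'=m\Z\times\Z$.

K2: the hexagonal tiling, $P'=C_3$ or $C_6$, and $T'$ any non-zero ideal.

K3: the square tiling, $P'=D_4$, and $T'=(n)$ or $(n(1+i))$.

K4: the hexagonal or triangular tiling, $P'=D_6$, and $T'=(n)$ or $(n\sqrt{-3})$.
\end{example}

\section{Maximum orders, proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:orders}]
Rows U1--U5 are realized by unknotted surfaces in \S3, and rows K1--K4 in \S4. Conversely, given an action preserving both orientations, take $e,d,m$ from \eqref{eq:edm}.

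If $d=1$, or if $d=2$ and $P=D_6$, then by Lemmas \ref{lem:conn} and \ref{lem:small} the surface is knotted and we are in K1--K4. Assume neither holds. If $e\le8$, we are in U1. If $e=12$, we are in U2, or else $d=2$, $P=\bT$, and we are in U3.

If $e=24$, then $m\in\mathcal C$. For $d=2$ we are in U3. For odd $d$ we are in U4 or U5, by Lemma \ref{lem:57}. For even $d\ge4$, the triple $(12,d/2,2m)$ gives the same $g$ and $N$, and lies in U2 or U3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Since $U\le2U^+$, no separate upper bound for $U$ is needed. By Theorem \ref{thm:orders}, $U^+_+(\Sigma_g)/k$ is the largest ratio $e/d$ in rows U1--U5 with $dm=k$.

(1) Here $k$ is even, and $(e,d)=(8,2)$ gives the ratio $4$. Larger ratios come only from U3, from U4 with $d=3$, and from U5. The best ratios there are $12$, $8$ and $24/5$, for the listed even values of $k$. The three lists are disjoint, since the odd part of $k$ is a cube, three times a cube, and five times a cube respectively.

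In the first case, the bounds \eqref{eq:old} are attained by $S_P/T$ with $T$ a cubic sublattice of $T_1$ \cite[\S5]{BRWW}. In the other cases $k\notin\mathcal C$, and Example \ref{ex:PD} gives the lower bounds $8k$, $8k$ and $16k$. Suppose $G$ preserves one of the orientations and $|G|>8k$. Then $|G^o|>4k$, so $m\in\mathcal C$ and $2\le d\le5$ by \eqref{eq:large}. As $k\notin\mathcal C$, we have $d=3$ or $5$. Lemma \ref{lem:odd} gives $|G|\le24m\le8k$, a contradiction.

(2) Here $k$ is odd, so $d$ is odd and $d\ge p$. The best ratio in U1 and U2 is $12/p$. Rows U4 and U5 give $24/d$ exactly when $k=dn^3$ and $d\ne7$. This exceeds $12/p$ if and only if $d<2p$. Such a divisor $d$ is prime, and it is unique, being the cube-free part of $k$. This proves the formula for $U^+_+$.

If $G$ preserves one of the orientations, then by Lemma \ref{lem:odd} either $G=G^o$ or $|G|\le12m\le12k/p$. So $U^+=U_+=U^+_+$. The maximum is attained in Examples \ref{ex:prism}--\ref{ex:19} with $P'=D_6$ or $\bO$, and adding reflections gives $U=2U^+_+$.

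(3) If $k=2n^3$ or $8n^3$ with $n$ odd, the bounds \eqref{eq:old} are attained by $S_D/nT_1$ or $S_D/nT_4$ \cite[\S5]{BRWW}. Otherwise Lemma \ref{lem:nonor} gives $U^+(\Pi_g)\le4k$, and Example \ref{ex:PD} attains $4k$ and $8k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Every unknotted surface used above is minimal, with an isometric action, except for those of Example \ref{ex:19}. That example is used only for $(e,d)=(24,19)$. In Theorem \ref{thm:max} it is needed only in part (2), when $k=19n^3$ and $19<2p$. This means that $n$ is not divisible by $2$, $3$, $5$ or $7$.
\end{proof}

\begin{remark}\label{rem:20}
A surface as in Question \ref{q:20} lifts, for each $n$, to a minimal surface of genus $19n^3+1$ with $24n^3$ symmetries preserving both orientations. Conversely, given the latter, \eqref{eq:edm} forces $(e,d)=(24,19)$, and $F$ is a surface as in the question. So minimal surfaces attain $U^+_+(\Sigma_g)$ in all the exceptional genera or in none. If in none, Example \ref{ex:prism} shows that their largest order in these genera is $12(g-1)/p$. By Lemma \ref{lem:odd} the same holds for $U^+$ and $U_+$. For $U$, the genus $20$ surface must have $48$ symmetries in all.
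\end{remark}

\end{document}
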